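\documentclass[11pt]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage[hmargin=32mm, vmargin=27mm]{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\rank}{\mathrm{rk}}
\newcommand{\width}{\mathrm{width}}
\newcommand{\cost}{\mathscr{C}}
\newcommand{\betti}{\beta^1}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\emf}[1]{{\bfseries\emph{#1}}}

\begin{document}
\title[Non-unitarisable representations and antisymmetric tensors]{Non-unitarisable representations\\ and antisymmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Epstein and Monod relating unitarisability to random forests, to the first $L^2$-Betti number and to cost. The argument also proves OpenAI's recent theorem that unitarisable groups are amenable. The random matrices of that work are replaced by explicit projections onto antisymmetric tensors, and its matching argument by a comparison of two values of a Green function.
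\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}

Averaging a scalar product over a finite group makes any representation of that group unitary. B.~Sz\H{o}kefalvi-Nagy~\cite{SzNagy} saw in 1947 that the averaging can still be carried out over $\mathbf{Z}$, provided the representation is bounded. Three years later, M.~Day~\cite{Day} and J.~Dixmier~\cite{Dixmier} extended this to all amenable groups.

\smallskip

To fix the terms, a representation $\pi$ of a group $G$ on a Hilbert space is \emf{uniformly bounded} if $\sup_g\|\pi(g)\|<\infty$. The group is \emf{unitarisable} if each such representation preserves some scalar product equivalent to the given one. Dixmier asked whether amenable groups are the only examples; the history of the question is told in~\cite{Pisier}.

\medskip

For a long time, every known non-unitarisable group had a non-Abelian free subgroup. This changed with the following result of I.~Epstein and N.~Monod~\cite[Theorems~1.1 and~1.2]{EM}, in which $\betti$ is the first \emf{$L^2$-Betti number} and $\cost$ is the \emf{cost}.

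\begin{thm}[Epstein--Monod]\label{thm:main}
A residually finite group $G$ fails to be unitarisable if $\betti(G)>0$, and also if $G$ is finitely generated with $\cost(G)>1$.
\end{thm}

Behind this statement is an estimate for \emf{random forests}, that is, for probability measures $\mu$ on the acyclic graphs with vertex set a countable group $H$, invariant under left translations. Write $f_\mu(s)$ for the probability that $s$ is adjacent to the identity $e$. The \emf{expected degree} is $\deg(\mu)=\sum_s f_\mu(s)$, and the \emf{width} is the size of the support of $f_\mu$.

\begin{thm}[Epstein--Monod]\label{thm:forests}
For each unitarisable group $G$ there is a constant $K$ such that
$$\deg(\mu)^2\ \leq\ K^2\,\width(\mu)$$
for every random forest $\mu$ of finite width on any countable subgroup of $G$.
\end{thm}

The two theorems are linked in~\cite{EM} by a third, where the \emf{rank} $\rank(H)$ is the least size of a generating set. D.~Osin~\cite{Osin} used it to produce non-unitarisable torsion groups.

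\begin{thm}[Epstein--Monod]\label{thm:rank}
For each unitarisable group $G$, the ratios $\betti(H)^2/\rank(H)$ and $\cost(H)^2/\rank(H)$ stay bounded as $H$ runs over the non-trivial finitely generated subgroups of $G$.
\end{thm}

The original proofs use a theorem of Bo\.zejko--Fendler~\cite{BF}, which rests on a cotype argument. They also use the theory of uniform and minimal spanning forests, and the behaviour of $\betti$, $\cost$ and $\rank$ in finite index subgroups. The method was pursued in~\cite{GGMT}, and a different one in~\cite{MO}. In September 2026, Dixmier's question was answered by OpenAI~\cite{OpenAI}.

\begin{thm}[OpenAI]\label{thm:amenable}
Every unitarisable group is amenable.
\end{thm}

This gives a second route to the first three theorems. The proof in~\cite{OpenAI} puts positive matrices, rather than numbers, on the edges of a Cayley graph, and it needs two existence results. The edges must be shared among their endpoints with small loads; this is done with Hall's marriage theorem and a compactness argument. The matrices must have small partial sums; they are chosen at random and controlled by a concentration inequality, nets in spheres and a union bound.

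\bigskip

We prove all four theorems without any of these tools. \emph{Both existence results are replaced by formulas.} An edge is given to the endpoint at which a Green function is smaller, and the bound on the loads is then Markov's inequality. The matrices are projections onto antisymmetric tensors, and the bound on their sums is a few lines of linear algebra. Apart from the basic properties of amenable groups, Theorem~\ref{thm:forests} uses no outside result and Theorem~\ref{thm:amenable} uses only Kesten's criterion. For Theorems~\ref{thm:main} and~\ref{thm:rank} we also quote the vanishing of $\betti$ for amenable groups.

\smallskip

These two replacements are our contribution. The idea of positive matrix weights indexed by long words is due to~\cite{OpenAI}, as is the way in which they lead to a contradiction. Proposition~\ref{prop:littlewood} below is a streamlined form of the obstruction found there, and its scalar case is the theorem of Bo\.zejko--Fendler for positive functions.

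\medskip

Section~\ref{sec:littlewood} contains that proposition and deduces Theorem~\ref{thm:forests}. The projections are constructed in Section~\ref{sec:tensors}. In Section~\ref{sec:amenable} we prove Theorem~\ref{thm:amenable} and then Theorems~\ref{thm:main} and~\ref{thm:rank}. Section~\ref{sec:further} collects a few comments.

%=====================================================================
\section{Matrices and Littlewood}\label{sec:littlewood}

The letter $V$ stands for a non-zero finite-dimensional complex Hilbert space, and $\tau$ for the trace on $\mathrm{End}(V)$ normalised by $\tau(1)=1$. For a function $f$ from a group to $\mathrm{End}(V)$, put
$$\|f\|_2^2\ =\ \sum_s\tau\big(f(s)^*f(s)\big).$$
Let $f$ be a finitely supported function on a group $H$ whose values are positive operators on $V$. We say that $f$ is \emf{split} if there is a map $t\colon H\times H\to[0,1]$ such that
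\begin{equation}\label{eq:split}
\sum_{y}t(x,y)\,f(x\inv y)\ \leq\ 1\quad\forall\,x,
\kern10mm
\sum_{x}\big(1-t(x,y)\big)\,f(x\inv y)\ \leq\ 1\quad\forall\,y.
\end{equation}
No invariance is required of $t$. When $V=\CC$, this is the usual decomposition of a Littlewood function into a row part and a column part.

\begin{prop}\label{prop:littlewood}
If $G$ is unitarisable, there is a constant $K$ such that $\|f\|_2\leq K$ for every split function $f$ on any subgroup of $G$, whatever the space $V$.
\end{prop}

\begin{proof}
A split function on a subgroup remains split when extended by zero to $G$: choose a representative of each left coset and use it to copy $t$ to that coset. It is therefore enough to show that $\|f_j\|_2$ is bounded along any sequence $(f_j)$ of split functions on $G$.

We describe operators on $\ell^2(G,V)$ by their $\mathrm{End}(V)$-valued kernels and write $\lambda$ for left translation. Recall the Schur test: if a kernel $k$ has positive values, and all its row sums and column sums are at most $c$, then it defines an operator of norm at most~$c$. Indeed, by Cauchy--Schwarz,
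$$\Big|\sum_{x,y}\langle k(x,y)\eta_y,\xi_x\rangle\Big|^2\ \leq\ \sum_{x,y}\langle k(x,y)\xi_x,\xi_x\rangle\ \sum_{x,y}\langle k(x,y)\eta_y,\eta_y\rangle\ \leq\ c^2\|\xi\|^2\|\eta\|^2.$$

Given $f$ and $t$ as in~\eqref{eq:split}, let $A$ be the operator with kernel $t(x,y)f(x\inv y)$. It is bounded since $f$ has finite support. The kernel of $\lambda(g)A\lambda(g)\inv$ has the same form, with $t$ replaced by $t'(x,y)=t(g\inv x,g\inv y)$, and $t'$ also satisfies~\eqref{eq:split}. Now
$$t-t'\ =\ t\,(1-t')\ -\ t'\,(1-t).$$
Multiplied by $f(x\inv y)$, each of the two products passes the Schur test with $c=1$: its first factor controls the rows and its second factor the columns. Hence
$$\|\lambda(g)A-A\lambda(g)\|\ \leq\ 2\kern10mm\forall\,g\in G.$$

Do this for every $f_j$, obtaining operators $A_j$ on spaces $\ell^2(G,V_j)$. On the Hilbert sum $L$ of these spaces, set $D(g)=\bigoplus_j\big(\lambda(g)A_j-A_j\lambda(g)\big)$. Since $D(gg')=\lambda(g)D(g')+D(g)\lambda(g')$, the formula
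$$\pi(g)\ =\ \begin{pmatrix}\lambda(g)&D(g)\\0&\lambda(g)\end{pmatrix}$$
defines a representation on $L\oplus L$, bounded by~$3$. Take an equivalent invariant scalar product. The corresponding orthogonal projection onto the invariant subspace $L\oplus0$ commutes with $\pi$. It has the form $\left(\begin{smallmatrix}1&C\\0&0\end{smallmatrix}\right)$ with $C$ bounded, and the commutation reads $D(g)=\lambda(g)C-C\lambda(g)$. Thus, if $C_j$ is the compression of $C$ to the $j$th summand, then $A_j-C_j$ commutes with $\lambda$.

In particular, the kernel of $A_j-C_j$ takes the same value at $(e,s)$ and at $(s\inv,e)$. This can be rewritten as
$$f_j(s)\ =\ t_j(e,s)f_j(s)\ +\ \big(1-t_j(s\inv,e)\big)f_j(s)\ +\ C_j(s\inv,e)\ -\ C_j(e,s).$$
View the four terms on the right as functions of $s$. By~\eqref{eq:split}, each of the first two is a family of positive operators with sum at most $1$. It has norm $\|\cdot\|_2$ at most~$1$, because $a^2\leq a$ when $0\leq a\leq1$. Each of the last two has norm at most $\|C\|$, because $\tau(a^*a)=\tau(aa^*)$ and
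$$\sum_sC_j(s\inv,e)^*C_j(s\inv,e)=(C_j^*C_j)(e,e),\kern8mm\sum_sC_j(e,s)C_j(e,s)^*=(C_jC_j^*)(e,e).$$
We conclude that $\|f_j\|_2\leq2+2\|C\|$ for all $j$.
\end{proof}

The case $V=\CC$ already gives the estimate for forests; the orientation below is that of~\cite{EM}.

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Enumerate the subgroup, and direct each tree of the forest towards its earliest vertex. Let $p(x,y)$ be the probability of seeing an edge directed from $x$ to $y$. Then $p(x,y)+p(y,x)=f_\mu(x\inv y)$ by invariance, and $\sum_yp(x,y)\leq1$ since at most one edge leaves $x$. So $f_\mu$ is split, with $t(x,y)=p(x,y)/f_\mu(x\inv y)$ and $0/0=0$. By Cauchy--Schwarz,
$$\deg(\mu)^2\ \leq\ \|f_\mu\|_2^2\ \width(\mu)\ \leq\ K^2\,\width(\mu).\qedhere$$
\end{proof}

%=====================================================================
\section{Antisymmetric tensors}\label{sec:tensors}
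\begin{flushright}
\begin{minipage}[t]{0.55\linewidth}\itshape\small
Two stars keep not their motion in one sphere.\footnotemark
\end{minipage}
\footnotetext{W.~Shakespeare, \emph{Henry IV, Part 1}, Act~V, Scene~4.}
\end{flushright}

\medskip

There is room in $V$ for only $r$ mutually orthogonal projections of trace $1/r$. Nevertheless, one can find arbitrarily many projections of about that trace such that any $r$ of them have a sum of bounded norm.

\begin{prop}\label{prop:projections}
For all integers $n,r\geq1$, there are orthogonal projections $P_1,\ldots,P_n$ on some space $V$ such that
$$\tau(P_i)=\frac1{2r+1}\quad\text{for all }i,\kern10mm\sum_{i\in I}P_i\ \leq\ 3\quad\text{whenever }|I|\leq r.$$
\end{prop}

The reason is an exclusion principle. Number the factors of $(\CC^d)^{\otimes(N+1)}$ from $0$ to $N$, and let $(0\,j)$ be the self-adjoint operator exchanging the factors $0$ and $j$. Each of these operators can have the eigenvalue $-1$, but their sum has a lower bound independent of $N$.

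\begin{lem}\label{lem:star}
The operator $J=\sum_{j=1}^N(0\,j)$ satisfies $J\geq1-d$.
\end{lem}

This is classical: $J$ is a Jucys--Murphy element, whose eigenvalues are contents of boxes in Young diagrams~\cite{Jucys,Murphy}. The usual highest weight argument proves it directly.

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $v_1,\ldots,v_d$ be the standard basis, and write tensors as $\xi=\sum_av_a\otimes\xi_a$ with $\xi_a\in(\CC^d)^{\otimes N}$. Let $u_{ab}$ be the matrix unit sending $v_b$ to $v_a$, and let $L_{ab}$ be the sum of its actions on the $N$ factors of $(\CC^d)^{\otimes N}$. Checking on basis tensors gives
$$(J\xi)_b\ =\ \sum_aL_{ab}\,\xi_a.$$
The operators $E_{ab}=u_{ab}\otimes1+1\otimes L_{ab}$ treat all $N+1$ factors alike, so they commute with $J$. Those with $a<b$ lower the sum of the indices of a basis tensor, so all long enough products of them vanish. Hence every eigenvalue $\alpha$ of $J$ has an eigenvector $\xi\neq0$ with $E_{ab}\xi=0$ for all $a<b$. The $a$th component of this equation says that $L_{ab}\xi_a=-\xi_b$. If $b$ is the largest index with $\xi_b\neq0$, we obtain
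$$\alpha\,\xi_b\ =\ \sum_{a\leq b}L_{ab}\,\xi_a\ =\ L_{bb}\,\xi_b-(b-1)\,\xi_b.$$
As $L_{bb}$ is a positive operator, $\alpha\geq1-b\geq1-d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:projections}]
Put $d=2r+1$ and let $\Lambda^k\se(\CC^d)^{\otimes k}$ be the space of antisymmetric tensors. Define
$$V\ =\ \CC^d\otimes(\Lambda^r)^{\otimes n}\ \se\ (\CC^d)^{\otimes(1+nr)}.$$
The factors other than $0$ thus come in $n$ blocks $B_1,\ldots,B_n$ of size $r$. Antisymmetrisation over $\{0\}\cup B_i$ is an orthogonal projection which preserves $V$; let $P_i$ be its restriction to $V$. The range of $P_i$ is a copy of $\Lambda^{r+1}\otimes(\Lambda^r)^{\otimes(n-1)}$. Our choice of $d$ makes $\dim\Lambda^{r+1}=\dim\Lambda^r$, and therefore $\tau(P_i)=1/d$.

The identity and the transpositions $(0\,j)$ with $j\in B_i$ represent the left cosets of $\mathrm{Sym}(B_i)$ in $\mathrm{Sym}(\{0\}\cup B_i)$. Any $\xi\in V$ is already antisymmetric in $B_i$, so
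$$(r+1)\,P_i\,\xi\ =\ \xi-\sum_{j\in B_i}(0\,j)\,\xi.$$
Sum over $i\in I$, and apply Lemma~\ref{lem:star} to the factor $0$ together with the blocks indexed by $I$. This yields
$$(r+1)\sum_{i\in I}\langle P_i\xi,\xi\rangle\ \leq\ \big(|I|+d-1\big)\,\|\xi\|^2\ \leq\ 3r\,\|\xi\|^2.\qedhere$$
\end{proof}

%=====================================================================
\section{Amenability, Betti number and cost}\label{sec:amenable}

We recall Kesten's criterion~\cite{Kesten}: if a non-amenable group $H$ is generated by a finite set $S=S\inv$, then the operator $M$ on $\ell^2(H)$ given by $(M\varphi)(x)=\sum_{s\in S}\varphi(xs)$ satisfies $\|M\|<|S|$. The Green function used below is the standard way of turning this inequality into a pointwise one, see~\cite[\S7]{Woess}.

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
A non-amenable group has a finitely generated non-amenable subgroup $H$. In view of Proposition~\ref{prop:littlewood}, it suffices to find split functions on $H$ of arbitrarily large norm. With $S$ and $M$ as above, fix $\theta\geq1$ with $\|M\|<\theta<|S|$ and let
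$$h\ =\ \sum_{k\geq0}\theta^{-k}M^k\delta_e\ \in\ \ell^2(H).$$
Then $h>0$ everywhere since $S$ generates $H$, and $Mh=\theta(h-\delta_e)\leq\theta h$.

Given $\ell\geq1$, put $n=|S|^\ell$ and $r=\lceil\theta^\ell\rceil$. List the products of $\ell$ elements of $S$, with repetitions, as $s_1,\ldots,s_n$. The inverses $s_i\inv$ form the same list in another order, so
$$\sum_ih(xs_i)\ =\ \sum_ih(xs_i\inv)\ =\ (M^\ell h)(x)\ \leq\ r\,h(x).$$
Consequently, for every $x\in H$, each of the sets
$$I_x=\{i:h(xs_i)\geq h(x)\},\kern10mm I'_x=\{i:h(xs_i\inv)>h(x)\}$$
has at most $r$ elements. Take the projections of Proposition~\ref{prop:projections} and define
$$f(s)\ =\ \frac13\sum_{i\,:\,s_i=s}P_i,\kern12mm t(x,y)\ =\ \begin{cases}1&\text{if }h(y)\geq h(x),\\0&\text{otherwise.}\end{cases}$$
The two sums in~\eqref{eq:split} are $\frac13\sum_{i\in I_x}P_i$ and $\frac13\sum_{i\in I'_y}P_i$, so $f$ is split. Since $\tau(P_iP_j)\geq0$ for all $i,j$, we have
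$$9\,\|f\|_2^2\ =\ \sum_{i,j\,:\,s_i=s_j}\tau(P_iP_j)\ \geq\ \sum_i\tau(P_i)\ =\ \frac{n}{2r+1}\ \geq\ \frac{|S|^\ell}{2\theta^\ell+3},$$
which tends to infinity with $\ell$.
\end{proof}

It remains to recall the values of the two invariants on an amenable group $H$. First, $\betti(H)=0$ by Cheeger--Gromov~\cite[Theorem~0.2]{CG}; see also~\cite[Theorem~7.2]{Lueck}. Secondly, $\cost(H)\leq1$. This is usually deduced from the Ornstein--Weiss theorem, but a well-known direct argument covers the case that we need. As in~\cite{EM}, we take for $\cost(H)$ the infimum of half the expected degree over all invariant random connected graphs with vertex set $H$, see~\cite[Proposition~29.5]{KM}.

\begin{lem}\label{lem:cost}
If $H$ is amenable and finitely generated, then $\cost(H)\leq1$.
\end{lem}

\begin{proof}
Let $S=S\inv$ be a finite generating set and let $F\se H$ be finite and non-empty. Give the elements of $H$ independent uniform labels in $[0,1]$, and let $c(x)$ be the element of $xF$ with the least label. Join $x$ to $c(x)$ if they differ; for $s\in S$, join $x$ to $xs$ if $c(x)\neq c(xs)$. This random graph is invariant and connected.

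The edges of the first kind contribute at most $2$ to the expected degree, since $\sum_x\Prob[c(x)=e]=\sum_x\Prob[c(e)=x\inv]=1$. Those of the second kind contribute at most
$$\sum_{s\in S}\Prob\big[c(e)\neq c(s)\big]\ =\ \sum_{s\in S}\frac{|F\triangle sF|}{|F\cup sF|},$$
which F\o lner's criterion allows us to make arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rank}]
Let $G$ be unitarisable. By Theorem~\ref{thm:amenable}, all its subgroups $H$ are amenable. Thus $\betti(H)=0$, and $\cost(H)\leq1$ when $H$ is finitely generated. This bounds the ratios of Theorem~\ref{thm:rank} by $0$ and $1$ respectively. The case $H=G$ is Theorem~\ref{thm:main}.
\end{proof}

%=====================================================================
\section{Further considerations}\label{sec:further}

\subsection{}
Residual finiteness played no role in the proof of Theorem~\ref{thm:main}. Likewise, Theorem~\ref{thm:amenable} improves Theorem~\ref{thm:forests} to $\deg(\mu)\leq2$. Indeed, a forest has fewer than $|F|$ edges inside a non-empty finite set $F$, so that $\sum_sf_\mu(s)\,|F\cap Fs\inv|\leq2|F|$. One then takes $F$ almost invariant under right multiplication by the support of $f_\mu$.

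\subsection{}
The representation $\pi$ of Section~\ref{sec:littlewood}, applied to the functions of Section~\ref{sec:amenable}, is an explicit non-unitarisable representation of any non-amenable group. Replacing $D$ by $\varepsilon D/2$ makes it bounded by $1+\varepsilon$, and its space is separable if the group is countable. This recovers the additional assertions of~\cite[Theorem~1.1]{OpenAI}.

\subsection{}
The trace in Proposition~\ref{prop:projections} is optimal up to a constant: if $r$ projections of equal trace have sum at most $3$, that trace is at most $3/r$. The random projections of~\cite{OpenAI} have rank one and normalised trace of order $1/(r\log n)$. Our space $V$ is vastly larger than theirs. This costs nothing, because Proposition~\ref{prop:littlewood} does not see the dimension, and it is what makes an explicit choice easy. Symmetric groups have been used to build other configurations of subspaces in~\cite{FIJM}, and the extreme eigenvalues of sums of exchange operators are studied in~\cite{KSV}.

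%=====================================================================
\end{document}
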